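\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\ket#1{| #1 \rangle}
\def\inner#1#2{\langle #1|#2 \rangle}
\def\nrm#1{\| #1 \|_\Psi}
\begin{document}
\title{The Size of Decoherent Cells in Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditions for the decoherence of phase space histories are derived for the full Caldeira-Leggett Hamiltonian, at any positive temperature and for any potential of bounded curvature, with no Markovian or semiclassical approximation. The reservoir is shown to hold commuting records of position and momentum. These bound the off-diagonal part of the decoherence functional for exact projections, independently of the duration of the history and of the number of particles. For weak damping $\gamma$ and curvature at most $M\omega^2$, the critical width of a cell is $\ell=[(\hbar/M\gamma)\ln(1+\hbar\omega/kT)]^{1/2}$: much larger cells decohere, while much narrower ones can violate the probability sum rules almost maximally.
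\end{abstract}

\maketitle

\section{Introduction}

In the decoherent histories formalism, a sequence of events may be given a probability when it does not interfere with its alternatives \cite{Griffiths,Omnes,GMHart}. The sequences closest to classical mechanics place a system in successive cells of phase space. For linear systems coupled to a reservoir of oscillators, the interference between histories can be calculated \cite{DowkHall,Twamley}. Nonlinear systems, and chaotic ones above all, are much harder.

Brun \cite{Brun} examined the nonlinear case in the high-temperature, semiclassical limit. He estimated the effect of a pair of approximate projections at one time, and concluded that decoherent cells should be much larger than $\hbar$. The estimate treats certain coefficients as independent of the classical trajectory, an assumption which he himself regarded as doubtful. Later treatments use a Markovian master equation, and either follow narrow wave packets \cite{Anast} or expand the potential about a localized state \cite{HallZoup,BHJ}. Recent studies of histories in chaotic models rest on numerical evidence and approximate derivations \cite{SRS,PCRR}.

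The strongest rigorous results for nonlinear systems concern the state at a single time. For Lindblad equations with diffusion constant $D$, quantum and classical evolutions agree far beyond the Ehrenfest time \cite{HRR,GalZw,Li,Smith}. In classical units, $D\gg\hbar^{4/3}$ suffices for this, and the exponent cannot be improved \cite{HRR,HRR2}. These theorems do not bound a decoherence functional, and their errors grow with time.

In this paper we bound the decoherence functional itself, for any number of exact projections, in the Hamiltonian model from which the master equations are derived. The main results are the upper bound (\ref{main}), the cell size (\ref{conditions}) which follows from it, and the converse (\ref{converse}). Together they place the threshold for the decoherence of macroscopic histories at $D\sim\hbar^2$.

\subsection{The Decoherence Functional}

Let the system have coordinates $x_i$ and momenta $p_i$, $i=1,\ldots,n$. Choose times $t_1\le t_2\le\cdots\le t_N$, and at each time one Heisenberg operator $z_j$, which is either some $x_i(t_j)$ or some $p_i(t_j)$. Divide its range into equal intervals, of width $\Delta x$ for a position and $\Delta p$ for a momentum, and let $P^j_a$ be the exact spectral projection of $z_j$ onto the interval $a$. Equal times are allowed, so a phase space cell is specified by consecutive $x$ and $p$ projections, as in the first scheme of \cite{Brun}.

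A history $\alpha=(\alpha_1,\ldots,\alpha_N)$ has the class operator $C_\alpha=P^N_{\alpha_N}\cdots P^1_{\alpha_1}$. If the vector $\Psi$ purifies the initial state of system and reservoir, the decoherence functional is
\begin{equation}
D[\alpha,\alpha']=\inner{C_{\alpha'}\Psi}{C_\alpha\Psi},\qquad p(\alpha)=D[\alpha,\alpha].
\end{equation}
It does not depend on the purification. Since the number of histories is enormous, a bound on single off-diagonal elements would say little. We will instead bound the trace norm $\|\cdot\|_1$ of the whole off-diagonal part.

Throughout, $\nrm{A}$ means $\|A\Psi\|$. The letters $C$ and $c$ denote positive numerical constants, which may change from line to line but depend on no physical parameter, nor on $n$, $N$ or the times.

\subsection{The Reservoir}

Each coordinate has mass $M$ and is coupled to its own reservoir of oscillators at temperature $T>0$ \cite{FeynVern,CaldLegg}. In the interaction picture with respect to the reservoirs,
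\begin{equation}
H(t)=V(x,t)+\sum_i\Bigl[\frac{p_i^2}{2M}+\frac12K(0)x_i^2-x_iB_i(t)\Bigr].
\end{equation}
We omit the index $i$ where possible. The reservoir force and the friction kernel are
\begin{equation}
B(t)=\int_0^\infty\! d\nu\,\sqrt{\frac{\hbar J(\nu)}{\pi}}\,\bigl(a_\nu e^{-i\nu t}+a_\nu^\dagger e^{i\nu t}\bigr),\qquad
K(t)=\frac2\pi\int_0^\infty\! d\nu\,\frac{J(\nu)}{\nu}\cos\nu t .
\end{equation}
We take an Ohmic spectrum with cutoff $\Lambda$,
\begin{equation}
J(\nu)=\frac{2M\gamma\nu}{(1+\nu^2/\Lambda^2)^2},\qquad K(t)=M\gamma\Lambda(1+\Lambda|t|)e^{-\Lambda|t|},
\end{equation}
for which
\begin{equation}
\int_0^\infty K\,dt=2M\gamma,\qquad \int_0^\infty Ke^{\Lambda t/2}dt=6M\gamma .
\label{Kint}
\end{equation}
At high temperature and large $\Lambda$ this gives the model of \cite{Brun}, with $D=2M\gamma kT$. We will take neither limit.

The force $F_i=-\partial V/\partial x_i$ is continuous in time, and is otherwise restricted only by
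\begin{equation}
|F_i(x,t)-F_i(x',t)|\le\sum_jL_{ij}|x_j-x'_j|,\qquad \sum_jL_{ij}\le M\omega^2 .
\label{lip}
\end{equation}
For one particle this says $|V''|\le M\omega^2$. It allows driven and chaotic motion, with nonlinearities that need not be weak. At $t=0$ the reservoirs are thermal and uncorrelated with the system, whose state is arbitrary apart from having finite $\langle x^2\rangle$ and $\langle p^2\rangle$.

The force grows at most linearly, and $B(t)$ has finite variance. We take as known the standard consequence \cite{FarLav} that there is a unitary propagator $U(t)$, under which $\langle x^2\rangle$, $\langle p^2\rangle$ and the number of quanta added to the reservoir stay finite. Linear operator equations below are understood as acting on $\Psi$.

Since $[B(s),B(t)]=-i\hbar\dot K(t-s)$, we have $U^\dagger(t)B(t)U(t)=B(t)-\int_0^t\dot K(t-s)x(s)\,ds$. The Heisenberg equations are therefore the quantum Langevin equations \cite{FLO},
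\begin{equation}
M\dot x=p,\qquad \dot p=F(x,t)-\frac{d}{dt}(K*x)+B(t),
\label{langevin}
\end{equation}
where $(u*v)(t)=\int_0^tu(t-s)v(s)\,ds$.

\section{Probabilities of Phase Space Histories}

Histories decohere when they are recorded \cite{GMHart}. Halliwell \cite{Hall} showed that the reservoir oscillators store the Fourier components of the trajectory, and that for a mixed state the full records must be sought in a purification. We need records which are local in time, which include the momentum, and whose accuracy can be controlled for a nonlinear force. Their distribution will supply the probabilities of the histories.

\subsection{Commuting Reservoir Variables}

We purify the thermal state in the usual way \cite{ArWoods}. With $n_\nu=(e^{\hbar\nu/kT}-1)^{-1}$, write
\begin{equation}
a_\nu=\sqrt{n_\nu+1}\,b_\nu+\sqrt{n_\nu}\,\tilde b_\nu^\dagger ,
\end{equation}
where $b_\nu$ and $\tilde b_\nu$ are independent annihilation operators. Then $\Psi$ is the product of their vacuum with a purification of the system state. Now define
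\begin{equation}
d_\nu=(\sqrt{n_\nu+1}-\sqrt{n_\nu})(b_\nu-\tilde b_\nu^\dagger).
\end{equation}
The $d_\nu$ and $d^\dagger_\nu$ all commute with one another, while $[d_\nu,a^\dagger_{\nu'}]=\delta(\nu-\nu')$ and $[d_\nu,a_{\nu'}]=0$. For a real, smooth function $g(t)$ of compact support, with $\hat g(\nu)=\int ge^{-i\nu t}dt$, set
\begin{equation}
\zeta[g]=\frac12\int_0^\infty d\nu\,\sqrt{\frac{\hbar}{\pi J(\nu)}}\,\bigl(-i\hat g(\nu)d_\nu+i\hat g(\nu)^*d_\nu^\dagger\bigr).
\end{equation}
Fourier inversion gives
\begin{equation}
[\zeta[g],\zeta[g']]=0,\qquad [\zeta[g],B(t)]=-i\hbar g(t).
\label{comm}
\end{equation}
These are the relations between the imprecision and the back-action of a linear detector \cite{BragKhal,Miao}. Write also $B[g]=\int gB\,dt$. Using $(\sqrt{n_\nu+1}-\sqrt{n_\nu})^2=\tanh(\hbar\nu/4kT)$, we find
\begin{align}
\nrm{\zeta[g]}^2&=\frac{\hbar}{2\pi}\int_0^\infty d\nu\,|\hat g|^2\,\frac{\tanh(\hbar\nu/4kT)}{J(\nu)},\label{varzeta}\\
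\nrm{B[g]}^2&=\frac{\hbar}{\pi}\int_0^\infty d\nu\,|\hat g|^2J(\nu)\coth(\hbar\nu/2kT).\label{varB}
\end{align}

By (\ref{comm}), the time derivative of $U^\dagger(t)\zeta[g]U(t)$ is $g(t)x(t)$. Moreover $e^{i\zeta[g]}$ commutes with $H(t)$ whenever $g(t)=0$. So if $g$ is supported in $[0,t_g]$, the self-adjoint operator
\begin{equation}
Y[g]=U^\dagger(t)\zeta[g]U(t)=\zeta[g]+\int_0^{t_g}g(s)x(s)\,ds
\label{Y}
\end{equation}
is the same for all $t\ge t_g$. Two properties follow from the first form of (\ref{Y}).

(i) All the $Y_i[g]$ commute with each other, since any two can be evaluated at a common time.

(ii) $Y_i[g]$ commutes with every $x_j(t)$ and $p_j(t)$ with $t\ge t_g$.

\noindent Both hold for the spectral projections as well. Thus the reservoir carries a permanent, noisy copy of the trajectory. By (i), the $Y$'s are ordinary random variables in the state $\Psi$, and for any function $u$ of them $\nrm{u(Y)}^2$ is the mean of $|u|^2$.

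\subsection{Records of $X$ and $P$}

To remove the noise from (\ref{Y}) we must average over a time $\tau$, during which the system moves. We correct for this motion by using the equation of motion, in the manner of the observers of control theory \cite{GHO,PCP}. Let $\tau$ be any time with
\begin{equation}
\Lambda\tau\ge2,\qquad (\omega+\gamma)\tau\le c_0,
\label{tau}
\end{equation}
where $c_0\le1/5$ is a numerical constant fixed below. Such a $\tau$ exists whenever the cutoff is well above $\omega$ and $\gamma$.

Fix a smooth $\phi_1$ supported inside $(0,1)$, with $\int\phi_1ds=1$ and $\int s\phi_1ds=0$. Put $\phi(s)=\phi_1(s/\tau)/\tau$, and
\begin{equation}
\psi(s)=s-\int_0^s(s-u)\phi(u)\,du,\qquad s\ge0 .
\end{equation}
Then $\psi(0)=0$, $\dot\psi(0)=1$, $\ddot\psi=-\phi$, and $\psi(s)=0$ for $s\ge\tau$. For $t>\tau$, integration by parts gives $x=\phi*x+\psi*\ddot x$ and $\dot x=\dot\phi*x+\dot\psi*\ddot x$. Inserting (\ref{langevin}), and integrating the friction terms by parts,
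\begin{subequations}\label{exact}
\begin{align}
x&=\phi*x+M^{-1}\bigl[\psi*F(x)-\dot\psi*K*x+\psi*B\bigr],\\
p&=M\dot\phi*x+\dot\psi*F(x)-K*x+\phi*K*x+\dot\psi*B .
\end{align}
\end{subequations}

We define the records $\bar x$ and $\bar p$ by dropping $B$ from these equations and using $Y$ in the first terms. Write $g_t(s)=g(t-s)$. For $t\le\tau$ let $\bar x(t)$ be the number $\langle x(t)\rangle$, and for $t>\tau$ let
\begin{subequations}\label{records}
\begin{align}
\bar x&=Y[\phi_t]+M^{-1}\bigl[\psi*F(\bar x)-\dot\psi*K*\bar x\bigr],\\
\bar p&=MY[(\dot\phi)_t]+\dot\psi*F(\bar x)-K*\bar x+\phi*K*\bar x .
\end{align}
\end{subequations}
The first is a classical Volterra equation with a Lipschitz nonlinearity. Picard iteration gives a unique solution, with locally bounded mean square. The values $\bar x(t)$ and $\bar p(t)$ are functions of the $Y[g]$ with $g$ supported in $[0,t]$, so they inherit properties (i) and (ii).

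Their accuracy will be governed by the length $\sigma$, where
\begin{equation}
\sigma^2=\frac{\hbar}{M\gamma}\biggl[\ln\Bigl(1+\frac{\hbar}{kT\tau}\Bigr)+\gamma^2\tau^2\Bigl(\frac{kT\tau}{\hbar}+\ln\Lambda\tau\Bigr)\biggr].
\label{sigma}
\end{equation}
In Appendix A we show that
\begin{equation}
\nrm{\zeta[\phi_t]}\le C\sigma,\qquad \nrm{\zeta[(\dot\phi)_t]}\le C\sigma/\tau,\qquad \nrm{B[g]}\le C\,{\rm var}(g)\,M\sigma/\tau ,
\label{noise}
\end{equation}
the last for any $g$ of total variation ${\rm var}(g)$ which is supported in an interval of length $\tau$. Note that ${\rm var}(\psi)\le C\tau$ and ${\rm var}(\dot\psi)\le C$.

Let $E(t)=\max_i\nrm{x_i(t)-\bar x_i(t)}$. The nonlinearity is handled by one observation. At any one time $s$, all the components of $x(s)$ and $\bar x(s)$ commute, so (\ref{lip}) holds on their joint spectrum. Hence
\begin{equation}
\nrm{F_i(x(s),s)-F_i(\bar x(s),s)}\le M\omega^2E(s).
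\label{oplip}
\end{equation}
The potential has not been expanded, and there is no ordering problem. Subtracting (\ref{records}a) from (\ref{exact}a), and using (\ref{Y}), (\ref{noise}) and (\ref{oplip}), we get for $t>\tau$
\begin{equation}
E\le C_1\sigma+w*E,\qquad w=\omega^2|\psi|+M^{-1}|\dot\psi|*K ,
\label{volterra}
\end{equation}
with $C_1$ a numerical constant. By (\ref{Kint}) and $\Lambda\tau\ge2$,
\begin{equation}
\int_0^\infty w(s)e^{s/\tau}ds\le C(\omega^2\tau^2+\gamma\tau).
\end{equation}
We fix $c_0$ so that this is at most $1/2$.

Let $E_0=\sup_{t\le\tau}E(t)$, the largest position spread during the first interval $\tau$. The function $u=E-2C_1\sigma-E_0e^{1-t/\tau}$ is locally bounded and is not positive on $[0,\tau]$. By (\ref{volterra}) it obeys $u\le w*u$ afterwards. On any finite interval, the supremum of its positive part is then at most half of itself, and so vanishes. Thus
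\begin{equation}
E(t)\le2C_1\sigma+E_0e^{1-t/\tau}.
\label{E}
\end{equation}
In the same way, (\ref{exact}b) and (\ref{records}b) give
\begin{equation}
\nrm{p-\bar p}\le CM\sigma/\tau+\bigl(M\omega^2|\dot\psi|+K+|\phi|*K\bigr)*E ,
\end{equation}
and the integral of this kernel against $e^{s/\tau}$ is at most $CM/\tau$. We conclude that for every $i$, and all $t\ge t_*=\tau[1+\ln(1+E_0/\sigma)]$,
\begin{equation}
\nrm{x_i(t)-\bar x_i(t)}\le C\sigma,\qquad \nrm{p_i(t)-\bar p_i(t)}\le CM\sigma/\tau .
\label{accuracy}
\end{equation}
The initial state enters only through the waiting time $t_*$. However far chaos spreads the state afterwards, the records lose no accuracy.

Now let $\bar z_j$ be the record of $z_j$, and let $R^j_a$ project onto its values in the interval $a$. The products $R_\alpha=R^N_{\alpha_N}\cdots R^1_{\alpha_1}$ form a complete set of orthogonal projections, and
\begin{equation}
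q(\alpha)=\nrm{R_\alpha}^2
\end{equation}
is a probability distribution obeying every sum rule exactly.

\subsection{Classical Trajectories}

This distribution is peaked about classical motion. Fix $t\ge t_*$. Let $x_{\rm cl}$ equal $\bar x$ up to time $t$, and afterwards solve (\ref{langevin}) without $B$, starting from $\bar x(t)$ and $\bar p(t)$. It depends only on the records up to $t$, so (\ref{oplip}) has an analogue for $\delta=x-x_{\rm cl}$ at all later times. Integrating (\ref{langevin}) twice,
\begin{align}
M\delta(s)={}&M\delta(t)+(s-t)\bigl[p-\bar p+K*\delta\bigr](t)-\int_t^s(K*\delta)(u)\,du\nonumber\\
&+\int_t^s(s-u)\bigl[F(x)-F(x_{\rm cl})+B\bigr](u)\,du .
\end{align}
Let $m(s)$ be the supremum of $\nrm{\delta_i(u)}$ over $i$ and $t\le u\le s$, and put $r=(s-t)/\tau$. By (\ref{Kint}) and (\ref{E}), $\nrm{(K*\delta)(u)}\le2M\gamma\,m(u)+CM\gamma\sigma$. We bound the $B$ term by applying (\ref{noise}) on successive intervals of length $\tau$. This leaves
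\begin{equation}
m(s)\le C\sigma(1+r)^2+\int_t^s\bigl[2\gamma+\omega^2(s-u)\bigr]m(u)\,du .
\end{equation}
Multiplying by $e^{-r}$ and using $2\gamma\tau+\omega^2\tau^2\le1/2$, we get $m(s)\le C\sigma e^r$. With (\ref{accuracy}),
\begin{equation}
\nrm{\bar x_i(s)-x_{{\rm cl},i}(s)}\le C\sigma e^{(s-t)/\tau}.
\label{classical}
\end{equation}
From any starting time, then, the record follows the damped classical equation, with errors of order $\sigma$ that are subsequently amplified by the dynamics.

\section{Decoherence of Phase Space Histories}

It remains to show that $q$ really is the distribution of the histories. There is an apparent obstacle. The estimate (\ref{accuracy}) holds in the undisturbed state $\Psi$, while a history applies many sharp projections, each of which disturbs both system and reservoir. Property (ii) lets us avoid the disturbed states altogether.

\subsection{Exact Projections}

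Since $z_j$ commutes with $\bar z_j$, the operator $\Pi_j=\sum_aP^j_aR^j_a$ is a projection. It asserts that the variable and its record lie in the same interval. Define
\begin{equation}
\epsilon_j=\nrm{1-\Pi_j}^2,\qquad \epsilon=\sum_{j=1}^N\epsilon_j .
\end{equation}
Each $R^j$ commutes with every other $R^k$, and with every $P^k$ for $k\ge j$. We can therefore move each record projection next to its partner:
\begin{equation}
\sum_\alpha R_\alpha C_\alpha=\Pi_N\cdots\Pi_1 .
\label{chain}
\end{equation}

Products of this kind are controlled by Gao's quantum union bound \cite{Gao,ODV}. We include the short argument in the form we need. Put $v_0=\Psi$, $v_j=\Pi_jv_{j-1}$, and $\eta=1-{\rm Re}\inner{\Psi}{v_N}$. The vector $v_{j-1}-v_j$ lies in the range of $1-\Pi_j$, so it is orthogonal to $v_j$, and
\begin{equation}
\sum_j\|v_{j-1}-v_j\|^2=1-\|v_N\|^2\le2\eta .
\end{equation}
The last step is just $\|\Psi-v_N\|^2\ge0$. By the Schwarz inequality,
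\begin{equation}
\eta=\sum_j{\rm Re}\inner{(1-\Pi_j)\Psi}{v_{j-1}-v_j}\le\sqrt{2\epsilon\eta},
\end{equation}
so that $\eta\le2\epsilon$. Both $\sum_\alpha\|C_\alpha\Psi\|^2$ and $\sum_\alpha\|R_\alpha\Psi\|^2$ equal one, and hence (\ref{chain}) gives
\begin{equation}
\sum_\alpha\|C_\alpha\Psi-R_\alpha\Psi\|^2=2\eta\le4\epsilon .
\label{branches}
\end{equation}

Let $A$ and $A_0$ be the matrices whose columns are $C_\alpha\Psi$ and $R_\alpha\Psi$. Each has Hilbert-Schmidt norm one, and their difference has norm at most $2\sqrt\epsilon$. Now $A^\dagger A$ is the transpose of $D$, while $A_0^\dagger A_0$ is the diagonal matrix with entries $q(\alpha)$. Writing $A^\dagger A-A_0^\dagger A_0=A^\dagger(A-A_0)+(A-A_0)^\dagger A_0$, we find
\begin{equation}
\|D-{\rm diag}\,q\|_1\le4\sqrt\epsilon,\qquad \sum_\alpha|p(\alpha)-q(\alpha)|\le4\sqrt\epsilon .
\label{trace}
\end{equation}
In particular the off-diagonal part of $D$ has trace norm at most $8\sqrt\epsilon$.

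Suppose we coarse-grain, by merging intervals at any of the steps or by deleting steps entirely. This can only enlarge the $\Pi_j$, and it replaces $q$ by its marginal. So (\ref{trace}) holds for all these coarse-grainings, with the same $\epsilon$ and the marginals of the same $q$. The corresponding sum rules therefore hold with total error at most $8\sqrt\epsilon$. Also, $q$ does not depend on the order of the $x$ and $p$ projections which make up a cell, so that ambiguity has an effect no larger than this.

To estimate $\epsilon_j$, note that a variable and its record can disagree only if a wall between intervals separates them. For any $r>0$, Chebyshev's inequality gives
\begin{equation}
\epsilon_j\le{\rm Prob}\{z_j\hbox{ is within $r$ of a wall}\}+\nrm{z_j-\bar z_j}^2/r^2 ,
\label{walls}
\end{equation}
where the probability is that of the undisturbed state. The first term allows for a state which happens to sit on a wall. We can dispose of it by averaging uniformly over translations of the grid; the same grid may be used at every time. Two points a distance $d$ apart are separated by a fraction at most $d/\Delta$ of the grids of spacing $\Delta$. The average of $\epsilon_j$ is thus at most $\nrm{z_j-\bar z_j}/\Delta$.

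Combining this with (\ref{accuracy}) and (\ref{trace}), we arrive at our main result. {\it For any force obeying (\ref{lip}), any $T>0$, any $\tau$ obeying (\ref{tau}), and any $N$ projections at times later than $t_*$, the average over placements of the grid satisfies}
\begin{equation}
\Bigl\langle\|D-{\rm diag}\,q\|_1^2\Bigr\rangle_{\rm grid}\le CN\biggl(\frac{\sigma}{\Delta x}+\frac{M\sigma}{\tau\Delta p}\biggr).
\label{main}
\end{equation}
By Markov's inequality, when the right side is small the histories decohere for all but a small fraction of placements. Neither the times $t_j$ nor the number of coordinates $n$ appears on the right. The projections may be simultaneous, or separated by arbitrarily many Ehrenfest times.

\subsection{The Size of the Cells}

We are still free to choose $\tau$. Take the damping to be weak, in the sense that
\begin{equation}
\Lambda\ge4\omega/c_0,\qquad \gamma\ln(\Lambda/\omega)\le\omega .
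\label{weak}
\end{equation}
There are two regimes.

If $\gamma kT\le\hbar\omega^2$, choose $\tau=c_0/2\omega$. The second term in the brackets of (\ref{sigma}) is then at most $2\gamma/\omega\le2\min(1,\hbar\omega/kT)$, so it is bounded by a multiple of the first. Hence $\sigma\le C\ell$, where
\begin{equation}
\ell^2=\frac{\hbar}{M\gamma}\ln\Bigl(1+\frac{\hbar\omega}{kT}\Bigr),
\label{ell}
\end{equation}
and by (\ref{main}) the histories decohere provided that
\begin{equation}
\Delta x\gg N\ell,\qquad \Delta p\gg NM\omega\ell .
\label{conditions}
\end{equation}
For $kT\gg\hbar\omega$ we have $\ell^2\approx2\hbar^2\omega/D$. This is the scale which enters Brun's estimate \cite{Brun} when the time between projections is of order $1/\omega$, and it is the coherence length argued for by Zurek and Paz \cite{ZurPaz}. At low temperature it crosses over to a logarithm.

If $\gamma kT\ge\hbar\omega^2$, choose instead $\tau=(c_0/2)\sqrt{\hbar/\gamma kT}$, assuming the cutoff is high enough that $\Lambda\tau\ge2$. Every term in the brackets of (\ref{sigma}) is now at most $C\gamma\tau$, so $M\sigma^2/\tau\le C\hbar$. In both regimes, the area $M\sigma^2/\tau$ resolved by the reservoir is at most a numerical multiple of
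\begin{equation}
{\cal A}=\hbar\biggl[1+\frac{\omega}{\gamma}\ln\Bigl(1+\frac{\hbar\omega}{kT}\Bigr)\biggr].
\label{area}
\end{equation}

\subsection{Cells Which Are Too Small}

We now show that the scales in (\ref{conditions}) are not artifacts of our choice of records. Assume $\gamma\le\omega\le\Lambda$, and take one particle with $V=Mf(t)x^2/2$ and $|f|\le\omega^2$. The plan, like that of \cite{HRR2}, is to stretch the state and later amplify a small quantum effect. Here the effect is diffraction by a projection.

For a final time $t_2$, let $G$ solve the adjoint of the equation of motion,
\begin{equation}
M\ddot G(s)+Mf(s)G(s)=\int_s^{t_2}K(u-s)\dot G(u)\,du,\qquad G(t_2)=0,\quad \dot G(t_2)=-1/M .
\label{adjoint}
\end{equation}
Multiplying (\ref{langevin}) by $G$ and integrating by parts gives
\begin{equation}
x(t_2)=G(0)p(0)-M\dot G(0)x(0)+\int_0^{t_2}G(s)B(s)\,ds .
\label{final}
\end{equation}
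The Heisenberg equations can equally be started at an intermediate time $t_1$, with $U^\dagger(t_1)B(s)U(t_1)$ in place of $B(s)$. This operator commutes with $x(t_1)$ and $p(t_1)$. Therefore
\begin{equation}
x(t_2)=G(t_1)p(t_1)-M\dot G(t_1)x(t_1)+Z ,
\end{equation}
where $Z$ commutes with both. It follows that $e^{i\xi x(t_2)}$ translates $x(t_1)$ by a distance $\hbar|\xi G(t_1)|$. If $P^1_a$ projects $x(t_1)$ onto an interval of width $\Delta x$, then
\begin{equation}
P^1_a\,e^{i\xi x(t_2)}P^1_a=0\qquad\hbox{for}\quad|\xi|\ge\xi_0=\frac{\Delta x}{\hbar|G(t_1)|}.
\end{equation}
So when we project at $t_1$ and sum over $a$, the characteristic function of $x(t_2)$ vanishes outside $[-\xi_0,\xi_0]$. Its probability density is then at most $\xi_0/\pi$.

Let $S=\nrm{x(t_2)}$, and let the intervals for $x(t_2)$ have any width $\Delta'$. For $m\ge1$, let $I$ be the union of those which meet $[-mS,mS]$. With no projection at $t_1$, the probability $p(I)$ is at least $1-m^{-2}$. With it,
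\begin{equation}
\sum_ap(a,I)\le\frac{2m}{\pi}\,\frac{(S+\Delta')\,\Delta x}{\hbar|G(t_1)|}.
\end{equation}
In Appendix B we construct a smooth $f$, and times $t_1<t_2$ as late as we please, for which
\begin{equation}
\frac{S+\Delta'}{\hbar|G(t_1)|}\le\frac{C}{\ell}.
\label{designx}
\end{equation}
Taking $m=(\ell/\Delta x)^{1/3}$, we obtain the converse. {\it For any initial state and any $\Delta x\le\ell$, there is a potential obeying (\ref{lip}), and a set of two-time histories, such that for every placement of the grids some union $I$ of final intervals has}
\begin{equation}
p(I)-\sum_ap(a,I)\ge1-C(\Delta x/\ell)^{2/3}.
\label{converse}
\end{equation}
The sum rule requires the left side to vanish. For $\Delta x\ll\ell$ it is violated by nearly the largest possible amount.

The same argument applies to a momentum projection at $t_1$, with $M\dot G(t_1)$ in place of $G(t_1)$. Appendix B gives a second choice of $f$, for which
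\begin{equation}
\frac{S+\Delta'}{\hbar M|\dot G(t_1)|}\le\frac{C}{M\omega\ell_0},\qquad \ell_0^2=\frac{\hbar}{M\gamma}\min\Bigl(1,\frac{\hbar\omega}{kT}\Bigr).
\label{designp}
\end{equation}
Thus (\ref{converse}) holds with $\Delta p/M\omega\ell_0$ in place of $\Delta x/\ell$.

Under (\ref{weak}), with $\gamma kT\le\hbar\omega^2$ and $N$ fixed, the position scale in (\ref{conditions}) is therefore optimal up to a constant at every temperature. The momentum scale is optimal for $kT\ge\hbar\omega$, where $\ell_0$ and $\ell$ are comparable. At lower temperatures the two momentum bounds differ by the square root of the logarithm in (\ref{ell}).

\section{Conclusions}

Histories of sufficiently large phase space cells decohere in the nonlinear Caldeira-Leggett model. Their probabilities are close to those of a classical stochastic process, which is recorded in the purified reservoir and is peaked about classical trajectories. The relevant area is (\ref{area}), which at high temperature is about $\hbar(1+\hbar\omega^2/\gamma kT)$. Brun's suggestion that decoherence requires cells much larger than $\hbar$ is borne out when $\gamma$ is small compared with both $\omega$ and $\hbar\omega^2/kT$. For a hotter reservoir, the scale of the cells is set by $\hbar$ itself.

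Now hold $M$, $\omega$, $\Lambda$, $T$, $N$ and the cell size fixed, and let $\hbar$ and $D$ go to zero. By (\ref{main}) the histories decohere if $D/\hbar^2\to\infty$, and by (\ref{converse}) they need not if $D/\hbar^2\to0$. Heuristic arguments had proposed $D\sim\hbar^2$ as the threshold for quantum-classical correspondence, and Ref.~\cite{HRR2} refuted this for Lindblad dynamics. We find that it is the correct threshold for the decoherence of histories. There is no conflict, since we do not claim that $q$ equals the distribution given by the classical Langevin equation; (\ref{classical}) bounds only the size of the fluctuations.

The results have limits. The converse concerns the worst potential of a given curvature, and particular systems may do better. A quartic potential, such as that of the Duffing oscillator, is covered only after it is modified at large $|x|$. The bound (\ref{main}) is an absolute one, which says little about the relative interference of very improbable histories. Finally, we have proved the sum rules for merging intervals and deleting steps. Those for arbitrary unions of histories are a stronger requirement \cite{McElwaine}, which we have not established.

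\appendix

\section{Noise Integrals}

Let $g(s)=g_1(s/\tau)/\tau$, where $g_1$ is $\phi_1$ or its derivative, and put $\theta=\hbar/kT\tau$. Translations and reflections of $g$ do not change $|\hat g|$. With $u=\nu\tau$, (\ref{varzeta}) becomes
\begin{equation}
\nrm{\zeta[g]}^2=\frac{\hbar}{4\pi M\gamma}\int_0^\infty\frac{du}{u}\,|\hat g_1(u)|^2\Bigl(1+\frac{u^2}{\Lambda^2\tau^2}\Bigr)^2\tanh\frac{\theta u}{4}.
\end{equation}
For $u\le1$ we use $\tanh(\theta u/4)\le2\theta u/(1+\theta u)$, and this part of the integral is at most $C\ln(1+\theta)$. For $u\ge1$ we use $\tanh(\theta u/4)\le u\min(1,\theta)$. Since $\hat g_1$ decays faster than any power and $\Lambda\tau\ge2$, that part is at most $C\min(1,\theta)\le C\ln(1+\theta)$. This proves the first two bounds in (\ref{noise}).

Next, $\coth y\le1+1/y$ turns (\ref{varB}) into
\begin{equation}
\nrm{B[g]}^2\le\frac{2\hbar M\gamma}{\pi}\int_0^\infty d\nu\,|\hat g|^2\,\frac{\nu+2kT/\hbar}{(1+\nu^2/\Lambda^2)^2}.
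\label{Bbound}
\end{equation}
If $g$ is supported in an interval of length $\tau$, then $|\hat g|\le{\rm var}(g)\min(\tau,1/\nu)$. Hence
\begin{equation}
\nrm{B[g]}^2\le C\,{\rm var}(g)^2\,\hbar M\gamma\Bigl(\ln\Lambda\tau+\frac{kT\tau}{\hbar}\Bigr)\le C\,{\rm var}(g)^2\Bigl(\frac{M\sigma}{\tau}\Bigr)^2,
\end{equation}
which is the third bound.

\section{A Potential Which Reveals the Interference}

By (\ref{final}), we want $G$ to be large at $t_1$ while $B[G]$ stays small. We first choose a suitable shape $\Gamma$, and then find the potential which produces it.

Fix a smooth positive function $h$, equal to $e^{-|s|}$ for $|s|\ge1$. Fix also a smooth $\chi\ge0$, supported in $[-1,1]$, with $\chi(0)=1$. For an integer $L\ge0$ and a rate $\kappa$, put $\mu=2^{-L}\kappa$ and
\begin{equation}
\Gamma(s)=h\bigl(\mu(s-s_1)\bigr)+\sum_{m=0}^{L-1}\chi\bigl(2^{-m}\kappa(s-s_1)\bigr).
\end{equation}
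The first term is bounded below on the supports of all the others, and the derivatives of the others are bounded by geometric series. So there is a constant $C_2$, independent of $L$, with $|\dot\Gamma|\le C_2\kappa\Gamma$ and $|\ddot\Gamma|\le C_2\kappa^2\Gamma$. In particular $\Gamma(s+r)\le e^{C_2\kappa r}\Gamma(s)$ for $r\ge0$.

Define $f$ by
\begin{equation}
M\ddot\Gamma(s)+Mf(s)\Gamma(s)=\int_s^\infty K(u-s)\dot\Gamma(u)\,du .
\label{fdef}
\end{equation}
If $C_2\kappa\le\Lambda/2$, then (\ref{Kint}) gives $|f|\le C_2\kappa^2+6C_2\kappa\gamma$. Since $\gamma\le\omega\le\Lambda$, we can take $\kappa=c\omega$ and have $|f|\le\omega^2$.

The Fourier transforms of $h$ and $\chi$ are bounded by $C(1+|\nu|)^{-2}$. Summing over the scales,
\begin{equation}
|\hat\Gamma(\nu)|\le C\sum_{m=0}^L\frac{2^m/\kappa}{(1+2^m\nu/\kappa)^2}\le C\min\Bigl(\frac1\mu,\frac1\nu,\frac{\kappa}{\nu^2}\Bigr),
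\end{equation}
and so (\ref{Bbound}) gives
\begin{equation}
\nrm{B[\Gamma]}^2\le C\hbar M\gamma\Bigl(1+L+\frac{kT}{\hbar\mu}\Bigr).
\label{BGamma}
\end{equation}

For the position projection, take $t_1=s_1$, so that $\Gamma(t_1)\ge c(1+L)$. Let $L$ be the least integer $\ge0$ with $2^L\ge\hbar\kappa/kT$. If $L\ge1$, then $kT/\hbar\mu<2$ and $1+L\ge c\ln(1+\hbar\kappa/kT)$. If $L=0$, the bracket in (\ref{BGamma}) is at most $2kT/\hbar\kappa$. In either case
\begin{equation}
\hbar\,\Gamma(t_1)\ge c\,\ell\,\nrm{B[\Gamma]}.
\label{ratiox}
\end{equation}
For the momentum projection, take $L=0$ and $t_1=s_1+1/\kappa$. Then $|\dot\Gamma(t_1)|=\kappa/e$, and
\begin{equation}
\hbar M|\dot\Gamma(t_1)|\ge c\,M\omega\ell_0\,\nrm{B[\Gamma]}.
\label{ratiop}
\end{equation}

We must still show that $G$ takes the shape of $\Gamma$ for large $t_2$. Let $s_0=s_1+1/\mu$, and let $\tilde K$ be the Laplace transform of $K$. For $s\ge s_0$ we have $\Gamma=e^{-\mu(s-s_1)}$, so $f$ is a constant $-f_0$, with $Mf_0=M\mu^2+\mu\tilde K(\mu)$. On $[s_0,t_2]$ the solution of (\ref{adjoint}) is $G(s)=G_0(t_2-s)$, where $G_0$ has the rational Laplace transform $1/[W(z)-Mf_0]$, with
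\begin{equation}
W(z)=Mz^2+z\tilde K(z)=Mz^2+\frac2\pi\int_0^\infty d\nu\,\frac{J(\nu)}{\nu}\,\frac{z^2}{z^2+\nu^2}\qquad({\rm Re}\,z>0).
\end{equation}
The imaginary part of $W$ has the sign of ${\rm Im}\,z^2$, and $W'>0$ on the positive axis. The only pole with ${\rm Re}\,z>0$ is therefore the simple pole at $z=\mu$. Thus $G_0(r)=e^{\mu r}/W'(\mu)$, up to a remainder which, with its derivative, grows at most polynomially.

Put $\Omega=e^{\mu(t_2-s_1)}/W'(\mu)$, and extend $G$ by zero beyond $t_2$. As $t_2\to\infty$, the difference $G/\Omega-\Gamma$ and its derivative tend to zero at $s_0$, and in $L^1(s_0,\infty)$. On $[0,s_0]$, by (\ref{adjoint}) and (\ref{fdef}), this difference solves a linear Volterra equation whose final data and source tend to zero. Gronwall's inequality shows that it tends to zero uniformly there, along with its derivative. Since $t_1\le s_0$,
\begin{equation}
G(t_1)/\Omega\to\Gamma(t_1),\qquad \dot G(t_1)/\Omega\to\dot\Gamma(t_1),\qquad \Delta'/\Omega\to0 .
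\end{equation}
Also $\nrm{B[g]}\le\nrm{B(0)}\int|g|\,dt$, so (\ref{final}) gives
\begin{equation}
\frac{S}{\Omega}\to\Bigl\|\Gamma(0)p(0)-M\dot\Gamma(0)x(0)+\int_0^\infty\Gamma(s)B(s)\,ds\Bigr\|_\Psi .
\end{equation}
As $s_1\to\infty$, the right side tends to $\nrm{B[\Gamma]}$, which does not depend on $s_1$. We take first $s_1$ and then $t_2$ large enough. Then (\ref{ratiox}) and (\ref{ratiop}) yield (\ref{designx}) and (\ref{designp}).

\end{document}
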